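\documentclass[12pt]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,natbib}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}
\newenvironment{continued}{\begin{trivlist}\item[\hskip\labelsep{\bfseries Example~\ref{ex:pilot} continued:}]\itshape}{\end{trivlist}}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\bP}{\mathbf P}
\newcommand{\one}{\mathbf 1}
\newcommand{\Rad}{\mathcal R}
\DeclareMathOperator{\sgn}{sgn}

\title{Forecasting new policies with stated and revealed preferences:\\ the value of questions and of matching}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
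How well can hypothetical answers predict the actual take-up of a policy that has never been offered? We assume that each respondent orders policies in a survey as she would in real life. Preferences are otherwise unrestricted, and each respondent has her own unknown hypothetical bias. We determine the minimax forecast error given the take-up of $K$ earlier policies. It depends neither on the number of policy attributes nor on the dimension of heterogeneity. If the survey cannot be matched to actual choices and each respondent makes $T$ paired comparisons, the error has exact order $K^{-q/(2q+1)}$, where $q=\lfloor T/2\rfloor$. Hence one question per respondent is not enough, and two are. A complete survey gives $K^{-1/2}$. With matched data, one question already gives $K^{-1/2}$ up to a logarithmic factor, no fixed number of questions does better, and a complete survey gives $K^{-1}$. The unmatched guarantees hold even when the sharp bounds for every new policy are $[0,1]$. They extend to finite surveys, to arbitrary sequences of policies and, with complete surveys, to endogenous targeting.
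\end{abstract}

\section*{Introduction}

A firm about to launch a product, or a government about to offer a new pension scheme, would like to know how many people will take it up. Records of actual choices concern the products and schemes of the past. Without a model of how preferences vary with attributes, they are silent about the new one. A survey can describe the new option and ask about it directly, which is a leading reason for collecting stated preferences. The answers, however, carry a \textit{hypothetical bias} whose size is unknown and differs from one respondent to the next. The question is how much can be learned from the two sources together.

The standard answer is parametric. Following \citet{benakiva1990} and \citet{swait1993}, one fits a random utility model to both sources, with common tastes and with a scale and constants that may differ between them. \citet{bernheim2013,bernheim2021} instead relate actual choice frequencies to summaries of hypothetical responses across many settings, which requires the chosen summaries to carry the relevant information. Our starting point is \citet{meango2025}, who leave hypothetical bias unrestricted and use reports as a control for an endogenous attribute. They obtain point identification when the two data sets are matched at the individual level, and sharp optimal transport bounds when they are not. Their main results need the reports to reveal the unobserved type, and they concern attribute values that some agents have actually faced. For a value that nobody has faced, their model does not restrict take-up.

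This paper treats that case. We link statements to actions in one way only: a respondent who states a higher probability of accepting $x'$ than $x$ is at least as likely to accept $x'$ in reality. The levels of her reports can be arbitrarily wrong, in a manner that is specific to her and correlated with her tastes. This fits the finding of \citet{lusk2004} that hypothetical choices overstate the propensity to buy much more than they distort trade-offs between products. We impose no functional form, smoothness or dimension restriction, and the reports need not reveal the type.

Suppose that take-up is known for $K$ policies, and that the new policy is drawn from the same distribution as those. Our main result, theorem~\ref{thm:main}, gives the order of the minimax mean absolute forecast error:
\begin{center}
\begin{tabular}{lcc}
\toprule
Questions per respondent & Unmatched data & Matched data\\
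\midrule
one paired comparison & $1$ & $K^{-1/2}$ \\
two or three & $K^{-1/3}$ & $K^{-1/2}$ \\
$2q$ or $2q+1$ & $K^{-q/(2q+1)}$ & $K^{-1/2}$ \\
complete elicitation & $K^{-1/2}$ & $K^{-1}$ \\
\bottomrule
\end{tabular}
\end{center}
Upper and lower bounds agree up to constants, except for a logarithmic factor in the first three entries of the last column. So a survey with two questions removes the curse of dimensionality. Moreover, one question linked to the respondent's actual choice is worth about as much as an unlimited questionnaire that cannot be linked.

The unmatched results cannot be seen from the bounds that are usually reported. Nonparametric analyses of counterfactual choice, such as \citet{manski2007}, \citet{farias2013} and \citet{scheid2026}, bound one counterfactual at a time. In our model such bounds can equal $[0,1]$ for every new policy, whatever the value of $K$. Their endpoints cannot be attained for many policies at once, however, and the identified set for the whole take-up function is small.

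Several earlier results are related to ours. \citet{xu2020} show that comparisons remove the curse of dimensionality in regression when they reveal the ordering of the regression function itself. Here each respondent has her own ordering, and that of aggregate take-up is not observed. A gap between pairs and triples is known for the identification of correlated probit models \citep{cherapanamjeri2025} and for the secretary problem \citep{kesselheim2015}, and \citet{ge2026} study few comparisons per voter with linear utilities. Those papers do not consider biased reports or forecasts of actual choice. \citet{han2021} show that three-letter subsequences control the partial sums of a binary word with exponent $1/3$; the case $q=1$ of our lemma~\ref{lem:walk} is a version of that fact. We also use Rademacher averages \citep{bartlett2002}, the forecasting rule of \citet{cesabianchi1997}, and products with imaginary coefficients in the manner of \citet{salem1947}. To our knowledge, the rates in the table are new for this problem, as are the lower bound constructions and the forecast based on one matched comparison.

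Section~\ref{sec:framework} describes the model and states the main theorem. Section~\ref{sec:matched} treats matched data. Section~\ref{sec:unmatched} treats unmatched data and gives the lower bounds. Section~\ref{sec:inference} allows for sampling error, misspecification and non-random policies. Proofs are in the appendix.

\subsubsection*{Notation and preliminaries}

We write $a_+:=\max(a,0)$, and $\sgn$ for the sign function, with $\sgn 0=0$. For a function $f$ on a finite set with distribution $\nu$, let $\|f\|_\nu:=\sum_x\nu(x)|f(x)|$. Given points $X_1,\ldots,X_K$, let $\|f\|_K:=K^{-1}\sum_k|f(X_k)|$. A norm without subscript is Euclidean. The variables $\varepsilon_1,\ldots,\varepsilon_K$ are independent uniform signs, independent of everything else. The Rademacher average of a bounded set $F\subseteq\mathbb R^K$ is
\[
\Rad(F):=\E\sup_{f\in F}\frac1K\sum_{k=1}^K\varepsilon_kf_k .
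\]

\section{Econometric framework}\label{sec:framework}

\subsection{Model specification for revealed preferences}

A \emph{policy} $x$ is a complete description of an option that agents may accept or decline. The set $\X$ of conceivable policies is finite, but it has no structure and none of our constants depends on its size. An agent's potential decision is $D(x)\in\{0,1\}$, and her type $\eta$ takes values in an arbitrary measurable space. As in \citet{meango2025}, the structural choice function and the average structural function are
\[
m(x,\eta):=\E[D(x)\mid\eta],\qquad \mu(x):=\E[D(x)].
\]
We call $\mu(x)$ the take-up of $x$. Policies $X_1,\ldots,X_K$ have been implemented, and we wish to forecast the take-up of a further policy $X_0$.

\begin{assumption}[Comparable policies]\label{ass:iid}
$X_0,X_1,\ldots,X_K$ are independent draws from a distribution $\nu$ on $\X$, and are independent of the agents.
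\end{assumption}

When $\X$ is rich, $X_0$ will typically differ from all its predecessors. Assumption~\ref{ass:iid} is relaxed in section~\ref{sec:targeting} and dropped in section~\ref{sec:sequential}.

\begin{example}[Early retirement offers]\label{ex:pilot}
An offer $x$ specifies an eligibility age, a schedule of benefits, health coverage and the wording of the letter. A worker accepts if $S(x,\eta)\ge\xi$, where $\xi$ is a shock realized at the time of decision. The function $S$ and the law of $(\eta,\xi)$ are unknown and unrestricted.
\end{example}

\subsection{Model specification for stated preferences}

If asked about $x$, the agent would state a probability of acceptance $P_x=\tilde m(x,\eta)$. Let $\bP:=(P_x)_{x\in\X}$.

\begin{assumption}[Ordinal consistency]\label{ass:ordinal}
Almost surely, for all $x,x'\in\X$, $P_x\le P_{x'}$ implies $m(x,\eta)\le m(x',\eta)$.
\end{assumption}

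A \emph{population} is a law of $(\eta,\bP,(D(x))_{x\in\X})$ that satisfies assumption~\ref{ass:ordinal}. Neither data source is informative by itself in this model. Any distribution of reports is compatible with $\mu\equiv0$ and with $\mu\equiv1$. Conversely, any function from $\X$ to $[0,1]$ is the take-up function of some population.

\begin{continued}
Assumption~\ref{ass:ordinal} holds if $P_x=\tilde F_\eta(S(x,\eta))$ for some strictly increasing $\tilde F_\eta$. The function $\tilde F_\eta$ absorbs mistaken beliefs about $\xi$, a wish to appear hard working, and personal habits in the use of the probability scale.
\end{continued}

\subsection{Forecasting revealed preferences using stated preferences}

A respondent cannot be asked about every policy. A \emph{comparison} asks which of two policies she is more likely to accept, and records $\sgn(P_x-P_{x'})$. Different respondents may be asked different questions. Until section~\ref{sec:inference}, there are enough respondents for the distributions below to be known.

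\begin{definition}\label{def:data}
Let $T\ge1$. \emph{Unmatched data with $T$ questions} consist of $(X_k,\mu(X_k))_{k=1}^K$ and of the joint law of every list of $T$ comparisons. \emph{Matched data with $T$ questions} also contain, for each $k=1,\ldots,K$, the joint law of $D(X_k)$ and every list of $T$ comparisons. Under \emph{complete elicitation}, written $T=\infty$, the lists of comparisons are replaced by $\bP$.
\end{definition}

These objects are identified when implemented policies are offered to everyone or to random samples. Self-selection is discussed after theorem~\ref{thm:set}. Definition~\ref{def:data} covers questionnaires whose $T$ comparisons are chosen adaptively. It also covers those that ask for a ranking of $T+1$ policies, since a given ranking holds if and only if its $T$ consecutive comparisons do.

A forecast $\hat\mu$ maps the data to a function on $\X$. The minimax error is
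\[
\sup_{\X,\nu}\;\inf_{\hat\mu}\;\sup_{\text{populations}}\;\E\,|\hat\mu(X_0)-\mu(X_0)| .
\]
We denote it by $R^U_K(T)$ with unmatched data and by $R^M_K(T)$ with matched data.

\begin{theorem}[Minimax forecast error]\label{thm:main}
Let assumptions~\ref{ass:iid} and~\ref{ass:ordinal} hold. For every finite $T\ge1$ there is $c_T>0$ such that, with $q=\lfloor T/2\rfloor$ and for all $K\ge1$,
\begin{alignat*}{3}
c_T\,K^{-q/(2q+1)}&\;\le\;&&R^U_K(T)&&\;\le\;3\Big(\frac{q+1}{K}\Big)^{q/(2q+1)},\\
\tfrac1{20}\,K^{-1/2}&\;\le\;&&R^U_K(\infty)&&\;\le\;2K^{-1/2},\\
c_T\,K^{-1/2}&\;\le\;&&R^M_K(T)&&\;\le\;9\,(\log_22K)^{3/2}\,K^{-1/2},\\
\tfrac1{2e}(K+1)^{-1}&\;\le\;&&R^M_K(\infty)&&\;\le\;(K+1)^{-1}.
\end{alignat*}
\end{theorem}

With unmatched data, knowing the share of the population that prefers $x$ to $x'$, for every pair, does not make the worst-case error vanish. A second question does. After that, every even-numbered question improves the exponent and no odd-numbered question does. The first upper bound is explicit in $q$, and shows that about $2\log K$ questions give an error of order $\sqrt{\log K/K}$.

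\section{Bounds and forecasts with matched data}\label{sec:matched}

\subsection{Sharp bounds under complete elicitation}

Matched data with $T=\infty$ identify $m(X_k,\bP)$ for each $k\ge1$, where we write $m(x,\bP):=\E[D(x)\mid\bP]$. Each respondent places the new policy between two implemented ones. Define
\[
m^-(x,\bP):=\max\{m(X_k,\bP):P_{X_k}\le P_x\},\qquad m^+(x,\bP):=\min\{m(X_k,\bP):P_{X_k}\ge P_x\},
\]
with $k$ ranging over $1,\ldots,K$, $\max\emptyset=0$ and $\min\emptyset=1$.

\begin{proposition}\label{prop:bracket}
Under assumption~\ref{ass:ordinal}, sharp bounds on $\mu(x)$ are the population means of $m^-(x,\bP)$ and $m^+(x,\bP)$. Under assumption~\ref{ass:iid}, their expected width at $x=X_0$ is at most $2/(K+1)$.
\end{proposition}

These are the monotone treatment response bounds of \citet{manski1997}, with an ordering that each respondent supplies for herself. Their midpoint attains the last upper bound in theorem~\ref{thm:main}.

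\subsection{Forecasts from a single comparison}

Now suppose that an agent who faces $x$ is only asked to compare it with one other policy $x'$. For implemented $x$ and any $x'$, this identifies
\[
A(x,x'):=\E\Big[D(x)\Big(\one\{P_{x'}>P_x\}+\tfrac12\one\{P_{x'}=P_x\}\Big)\Big],
\]
the share of agents who accept $x$ and say that $x'$ is better, with ties counted by half. Define
\begin{equation}\label{eq:ridge}
\hat\mu(x):=\sum_{k=1}^K\alpha_kA(X_k,x),\quad\text{where}\quad \alpha_l+\sum_{k=1}^K\alpha_kA(X_k,X_l)=\mu(X_l),\quad l=1,\ldots,K.
\end{equation}

\begin{theorem}\label{thm:one}
Under assumptions~\ref{ass:iid} and~\ref{ass:ordinal}, the linear system in~\eqref{eq:ridge} has a unique solution, and $\E\|\hat\mu-\mu\|_\nu\le9(\log_22K)^{3/2}K^{-1/2}$.
\end{theorem}

The forecast has no tuning parameter and does not use the description of the policies. It resembles a kernel ridge regression, but $A$ is not symmetric. The sum $A(x,x')+A(x',x)$ is a positive semidefinite kernel, which keeps the coefficients $\alpha$ small. That sum cannot be used to forecast, since $A(X_0,X_k)$ involves decisions that have not been made. The proof shows that the observed half suffices.

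\section{Bounds under data combination}\label{sec:unmatched}

With unmatched data, assumption~\ref{ass:ordinal} is needed only in distribution. It is enough that some population generate the observed reports and the true take-up function. Individual tastes may therefore change between the survey and the decision, provided that their distribution does not.

\subsection{Sharp bounds on the take-up of one policy}

Proposition~\ref{prop:bracket} has no counterpart without matching, even when the reports happen to be unbiased.

\begin{proposition}\label{prop:trivial}
Let the reports $P_x$, $x\in\X$, be independent and uniform on $[0,1]$, and let $m(x,\eta)=P_x$. With unmatched data and $T=\infty$, the identified set for $\mu(x_0)$ is $[0,1]$ for every policy $x_0$ that has not been implemented.
\end{proposition}

The data cannot exclude that every agent is just at the margin of accepting $x_0$. But agents with different orderings cannot all be at the margin for many policies. We now quantify this.

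\subsection{The identified set for the average structural function}

Let $\mathcal M_T$ be the set of take-up functions of all populations that generate the observed survey distributions. The identified set $\mathcal I_T$ consists of the $f\in\mathcal M_T$ with $f(X_k)=\mu(X_k)$ for $k=1,\ldots,K$.

Fix a list of policies $x_1,\ldots,x_K$, possibly with repetitions. For a given respondent, write $k\prec l$ if $P_{x_k}<P_{x_l}$, or if $P_{x_k}=P_{x_l}$ and $k<l$. For $q\ge1$ and $w\in\{-1,1\}^K$, let $\bar w:=K^{-1}\sum_kw_k$ and
\begin{equation}\label{eq:M}
M(w):=\frac1{K^{2q+1}}\,\E\sum_{l=1}^K\Big(\sum_{k\prec l}w_k\Big)^{2q}
=\E\big[w_{k_1}\cdots w_{k_{2q}}\one\{k_1\prec l,\ldots,k_{2q}\prec l\}\big].
\end{equation}
In the last expression, $l,k_1,\ldots,k_{2q}$ are independent uniform indices. Hence $M$ is identified by asking each respondent to compare $2q$ random policies with a common random reference. Define
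\[
\rho_K(T):=\frac32\Big(\frac{q+1}K\Big)^{q/(2q+1)}\ \text{ for } q=\lfloor T/2\rfloor\ge1,\qquad \rho_K(\infty):=K^{-1/2}.
\]

\begin{lemma}\label{lem:walk}
In every population, and for all $w\in\{-1,1\}^K$,
\begin{equation}\label{eq:certificate}
\frac1K\sum_{k=1}^Kw_k\,\mu(x_k)\;\le\;\bar w_++\big((2q+1)M(w)\big)^{1/(2q+1)}.
\end{equation}
The average of the right-hand side over $w$ is at most $\rho_K(2q)$.
\end{lemma}

The left-hand side of~\eqref{eq:certificate} involves actual choices only, and the right-hand side stated choices only. The inequality says that the policies labelled $+1$ can have much higher take-up than those labelled $-1$ only if respondents tend to separate the two groups in their rankings. Few labellings can be separated in this way, whatever the preferences.

\begin{theorem}\label{thm:set}
Under assumptions~\ref{ass:iid} and~\ref{ass:ordinal}, for $2\le T\le\infty$,
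\[
\E\sup_{f\in\mathcal M_T}\big\{\|f-\mu\|_\nu-\|f-\mu\|_K\big\}\le2\rho_K(T).
\]
In particular, $\E\sup_{f\in\mathcal I_T}\|f-\mu\|_\nu\le2\rho_K(T)$.
\end{theorem}

Thus \emph{every} population that fits the survey and past take-up yields a rate-optimal forecast, although each type has its own free bias function.

The first inequality also covers self-selection into the implemented policies. Suppose that we only know intervals $[L_k,U_k]$ containing $\mu(X_k)$, for instance the sharp bounds in Theorems~1 and~2 of \citet{meango2025}. Among the $f\in\mathcal M_T$ that pass through these intervals, the largest value of $\|f-\mu\|_\nu$ then has expectation at most $K^{-1}\sum_k\E(U_k-L_k)+2\rho_K(T)$. What is known about implemented policies carries over to new ones at a vanishing cost.

With two questions, the optimal rate is also attained by a standard convex program. Let
\[
G(x,x'):=\sum_{s\in\X}\nu(s)\,\PP(P_s\le P_x,\;P_s\le P_{x'})
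\]
be the probability that a respondent finds both $x$ and $x'$ at least as good as a random reference.

\begin{proposition}\label{prop:kernel}
The kernel $G$ is positive semidefinite. Let $\hat\mu$ minimize $\|f-\mu\|_K$ over the ball of radius $K^{1/6}$ in its reproducing kernel Hilbert space. Under assumptions~\ref{ass:iid} and~\ref{ass:ordinal}, $\E\|\hat\mu-\mu\|_\nu\le3K^{-1/3}$.
\end{proposition}

\begin{continued}
Each worker sees a reference offer and says, for two other offers, whether she would prefer them to it. Two offers count as similar when the same workers favor both. The forecast is a median regression of past take-up on this measure of similarity.
\end{continued}

\subsection{Worst-case populations}

The lower bounds come from populations whose take-up follows an arbitrary pattern $w$ that the survey does not reveal.

\begin{theorem}[Worst case]\label{thm:lower}
For every finite $T\ge1$ there is $c_T>0$ with the following property. Let $\X$ have $n$ elements and let $q=\lfloor T/2\rfloor$. In each of the cases below, there are a number $\delta$ and populations indexed by $w\in\{-1,1\}^\X$, with take-up $\mu_w(x)=\frac12+\delta w_x$, such that:
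\begin{enumerate}
\item[(1)] $\delta\ge c_Tn^{-q/(2q+1)}$, and the law of any $T$ comparisons does not depend on $w$;
\item[(2)] $\delta\ge1/(4\sqrt{3n})$, and the law of $\bP$ does not depend on $w$;
\item[(3)] $\delta\ge c_Tn^{-1/2}$, and for each $x$ the joint law of $D(x)$ and any $T$ comparisons depends on $w$ only through $w_x$.
\end{enumerate}
\end{theorem}

Part~(1) explains the exponents. One quarter of the agents rank policies at random, except that in a window of relative width about $b$ around their acceptance threshold they sort policies by $w$. This moves take-up by about $b$. Another quarter sort the same window in the opposite direction, which cancels all terms of odd degree in $w$ from the survey distributions. Terms of degree above $T$ vanish, and a term of even degree $k\le T$ has size $b^{k+1}$. The remaining half of the population is designed to cancel these terms exactly, which is possible as long as $b^{k+1}$ is small relative to $n^{-k/2}$. The binding degree is $k=2q$.

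\subsection{Endogenous targeting and richer biases}\label{sec:targeting}

Under complete elicitation, the rate $K^{-1/2}$ survives two departures from the model.

First, hypothetical bias may distort the ranking too. Suppose only that $m(\cdot,\bP)$ lies in the convex hull of a known class $\mathcal C(\bP)$ of decision rules $\X\to\{0,1\}$. The class may depend on $\bP$ in any measurable way, and has Vapnik--Chervonenkis dimension at most $v$, with $v\ge1$. Assumption~\ref{ass:ordinal} corresponds to the rules $\one\{P_x>t\}$, with $v=1$. If each agent also misjudges her sensitivity to the price $p(x)$, the rules $\one\{P_x>t+t'p(x)\}$ give $v=2$.

Second, policies may be offered where they are expected to succeed. Let $Z$ be the agent's market, with finitely many values and population shares $\lambda(z)$. The survey identifies the density $h_z$ of the law of $\bP$ in market $z$ relative to its overall law. As in \citet{meango2025}, $Z$ is excluded: $\E[D(x)\mid\bP,Z]=m(x,\bP)$. Policy $X_k$ is offered in market $Z_k$ only, and we observe its take-up there. The pairs $(X_k,Z_k)$ are independent draws from an unknown law $\gamma$.

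\begin{proposition}\label{prop:targeting}
Suppose that $\gamma(x,z)\ge\kappa\,\nu(x)\lambda(z)$ for all $(x,z)$ and some $\kappa>0$. Let $\chi:=\sum_{x,z}\gamma(x,z)\E[h_z(\bP)^2]$, and let $\mathcal I$ be the identified set for $\mu$ in this model. For a universal constant $C$,
\[
\E\sup_{f\in\mathcal I}\|f-\mu\|_\nu\le\frac C\kappa\sqrt{\frac{v\chi}K}.
\]
\end{proposition}

Here $\mu$ is take-up in the whole population, although no policy has been offered to the whole population. The targeting rule does not have to be estimated.

\section{Inference}\label{sec:inference}

\subsection{Finite surveys and arbitrary sequences of policies}\label{sec:sequential}

We return to population-wide take-up and unmatched data, and drop both assumptions. Let $x_1,\ldots,x_K$ be any list of policies. A survey of $N$ independent respondents is conducted first. The policies are then implemented in turn, and each must be forecast from estimates $y_1,\ldots,y_{k-1}\in[0,1]$ of the take-up of its predecessors. We measure estimation error and misspecification by
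\[
\sigma:=\frac1K\sum_k\E|y_k-\mu(x_k)|,\qquad \Delta:=\inf_{m^\circ}\frac1K\sum_k\big|\E\,m^\circ(x_k,\eta)-\mu(x_k)\big|,
\]
where $m^\circ$ ranges over the choice functions that satisfy assumption~\ref{ass:ordinal} with the actual reports.

The survey defines a set $F\subseteq[0,1]^K$ of candidate take-up vectors. If respondents rank all $K$ policies, $F$ is the set of averages $N^{-1}\sum_ig_i$, where $g_i\in[0,1]^K$ is non-decreasing along the ordering $\prec$ of respondent $i$. If they make $2q$ comparisons, let $\hat M$ be the sample analogue of the last expression in~\eqref{eq:M}, with indices drawn independently for each respondent. Then $F$ is the set of $f\in[0,1]^K$ such that
\[
\frac1K\sum_kw_kf_k\le\bar w_++\Big((2q+1)\big(\hat M(w)+2\sqrt{K/N}\,\big)_+\Big)^{1/(2q+1)}\quad\text{for all }w\in\{-1,1\}^K .
\]
We apply the rule of \citet{cesabianchi1997} to $F$. With the expectation taken over independent fair coins $B_l\in\{0,1\}$, let
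\begin{align*}
\Phi_k(y_1,\ldots,y_k)&:=\E\inf_{f\in F}\Big\{\sum_{l\le k}|f_l-y_l|+\sum_{l>k}|f_l-B_l|\Big\},\\
\hat y_k&:=\tfrac12\big(1+\Phi_k(y_1,\ldots,y_{k-1},0)-\Phi_k(y_1,\ldots,y_{k-1},1)\big).
\end{align*}

\begin{theorem}\label{thm:sequential}
The average error $K^{-1}\sum_k\E|\hat y_k-\mu(x_k)|$ is at most
\begin{align*}
&K^{-1/2}+\tfrac12N^{-1/2}+\Delta+2\sigma&&\text{with complete rankings},\\
&\rho_K(2q)+3(K/N)^{1/(4q+2)}+2e^{-K}+\Delta+2\sigma&&\text{with $2q\ge2$ comparisons}.
\end{align*}
The exponents of $K$ in the leading terms cannot be improved, even if $\Delta=\sigma=0$ and the survey distributions are known.
\end{theorem}

The unmatched rates therefore hold on average along any agenda of policies. They are retained with $N\ge K$ complete rankings, or with $N\ge K^{2q+1}$ short questionnaires. Rounding and other violations of ordinal consistency enter additively, and only through their effect on aggregate take-up.

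\subsection{Forecast intervals}

Under assumption~\ref{ass:iid}, any of the forecasts in sections~\ref{sec:matched} and~\ref{sec:unmatched} can be given an interval by the split conformal method \citep{vovk2005}. Set aside $K'$ further implemented policies with known take-up, where $\alpha(K'+1)\ge1$. Let $r$ be the $\lceil(1-\alpha)(K'+1)\rceil$-th smallest absolute forecast error among them. By exchangeability, $\hat\mu(X_0)\pm r$ covers $\mu(X_0)$ with probability at least $1-\alpha$ over the draw of policies, whether or not assumption~\ref{ass:ordinal} holds. At least $\lfloor\alpha(K'+1)\rfloor\ge\alpha K'/2$ of the errors are as large as $r$. Hence $\E r\le(2/\alpha)\E\|\hat\mu-\mu\|_\nu$, and the intervals shrink at the rates derived above.

\section*{Discussion}

If respondents order policies correctly, a survey and a record of past take-up together predict the take-up of new policies, under arbitrary heterogeneity in tastes and in hypothetical bias. For survey design, the results single out two features: keeping at least two answers of the same respondent together, and linking answers to actual choices.

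The guarantees are averages over policies. Proposition~\ref{prop:trivial} shows that this cannot be avoided with unmatched data, so they do not apply to a policy selected because its forecast is the highest. The lower bounds are worst-case statements, and for finite $T$ they concern comparisons rather than numerical reports. We have not determined the logarithmic factor in theorem~\ref{thm:one}, the effect of sampling error on that forecast, or the smallest number of respondents needed with short questionnaires.

\appendix
\section{Proofs of results in the main text}
\setcounter{lemma}{0}
\renewcommand{\thelemma}{\thesection.\arabic{lemma}}

\subsection{Auxiliary results}

The first lemma collects standard facts; see \citet{ledoux1991} and \citet{bartlett2002}.

\begin{lemma}\label{lem:standard}
\begin{enumerate}
\item[(i)] For bounded functions $g_0,g_1,\ldots,g_K$ on a set $\Theta$,
\[
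\E\sup_\Theta\Big\{g_0+\sum_{k\ge1}\varepsilon_k|g_k|\Big\}\le\E\sup_\Theta\Big\{g_0+\sum_{k\ge1}\varepsilon_kg_k\Big\}.
\]
\item[(ii)] If $X_1,\ldots,X_K$ are independent draws from a law $\nu$ on a finite set, and $\mathcal F$ is a bounded class of functions on that set, then for any function $\mu$,
\[
\E\sup_{f\in\mathcal F}\{\|f-\mu\|_\nu-\|f-\mu\|_K\}\le2\,\E\,\Rad\big(\{(f(X_k))_k:f\in\mathcal F\}\big).
\]
\item[(iii)] The set of vectors in $[0,1]^K$ that are non-decreasing along a given ordering of the indices has Rademacher average at most $K^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) For $K=1$, twice the left-hand side is $\sup_{\theta,\theta'}\{g_0(\theta)+g_0(\theta')+|g_1(\theta)|-|g_1(\theta')|\}$. Bound the last two terms by $|g_1(\theta)-g_1(\theta')|$, and remove the absolute value by symmetry in $(\theta,\theta')$. This gives twice the right-hand side. For general $K$, treat one sign at a time, conditionally on the others.

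(ii) By symmetrization, the left-hand side is at most $2\E\sup_fK^{-1}\sum_k\varepsilon_k|f-\mu|(X_k)$. Apply~(i), and note that $\sum_k\varepsilon_k\mu(X_k)$ has mean zero.

(iii) Such a vector is a mixture of indicators of upper sets, since $f_k=\int_0^1\one\{f_k>t\}dt$. So $\sup_f\sum_k\varepsilon_kf_k$ is the maximum of a simple random walk with $K$ steps started at zero. By reflection, its mean is at most $\E|\sum_k\varepsilon_k|\le\sqrt K$.
\end{proof}

Let $\mathcal B$ be the set of measurable $\varphi:[0,1]\to[-1,1]$ with $\int\varphi=0$.

\begin{lemma}[Bounded perturbations of a single degree]\label{lem:riesz}
For each $d\ge1$ there is $C_d$ with the following property. Let $|\X|=n$, $w\in\{-1,1\}^\X$, $\varphi\in\mathcal B$ and $1\le k\le d$. There is a real function $\psi_{k,\varphi}$ on $[0,1]^\X$, with $|\psi_{k,\varphi}|\le C_dn^{k/2}$, such that for every $S\subseteq\X$ with $|S|\le d$,
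\begin{equation}\label{eq:marginal}
\int\psi_{k,\varphi}(u)\prod_{x\notin S}du_x=\sum_{J\subseteq S,\,|J|=k}\ \prod_{x\in J}w_x\varphi(u_x).
\end{equation}
In particular, $\psi_{k,\varphi}$ integrates to zero.
\end{lemma}

\begin{proof}
Since the Vandermonde matrix is invertible, there are reals $\beta_0,\ldots,\beta_d$ with $\sum_l\beta_l\,l^j=\one\{j=k\}$ for $j=0,\ldots,d$, where $0^0=1$. With $i^2=-1$, let
\[
\psi_{k,\varphi}(u):=\operatorname{Re}\Big[i^{-k}n^{k/2}\sum_{l=0}^d\beta_l\prod_{x\in\X}\Big(1+\frac{i\,l}{\sqrt n}\,w_x\varphi(u_x)\Big)\Big].
\]
Each product has modulus at most $(1+d^2/n)^{n/2}\le e^{d^2/2}$, which gives the bound. Each factor with $x\notin S$ integrates to one. When the remaining factors are expanded, the term indexed by $J\subseteq S$ has coefficient $i^{|J|-k}n^{(k-|J|)/2}\sum_l\beta_ll^{|J|}=\one\{|J|=k\}$.
\end{proof}

\subsection{Proofs for section~\ref{sec:matched}}

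\begin{proof}[Proof of proposition~\ref{prop:bracket}]
Assumption~\ref{ass:ordinal} is preserved by conditioning on $\bP$, so $m^-\le m\le m^+$. Both $m^-$ and $m^+$ are non-decreasing in $P_x$ and agree with $m$ at the implemented policies. With $\eta:=\bP$, each therefore defines a population that reproduces the data, which proves sharpness.

Fix $\bP$ and sort $X_0,\ldots,X_K$ by their reports. Let $v_1\le\cdots\le v_{K+1}$ be the corresponding values of $m(\cdot,\bP)$, with $v_0:=0$ and $v_{K+2}:=1$. If the $j$-th policy is bounded using the other $K$, then $m^+-m^-\le v_{j+1}-v_{j-1}$. These $K+1$ differences sum to at most $2$. The claim follows from exchangeability and integration over $\bP$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:one}]
\emph{Step 1: the coefficients.} Since $\bP$ is a function of $\eta$, we may replace $D(x)$ by $m(x,\eta)$ in the definition of $A$. Assumption~\ref{ass:ordinal} then gives $A(x,x')+A(x',x)=\E\min\{m(x,\eta),m(x',\eta)\}$. For fixed $X_1,\ldots,X_K$ and any $\alpha\in\mathbb R^K$, Jensen's inequality yields
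\[
\sum_{k,l}\alpha_k\alpha_lA(X_k,X_l)=\frac12\E\int_0^1\Big(\sum_k\alpha_k\one\{m(X_k,\eta)>t\}\Big)^2dt\ge\frac12\Big(\sum_k\alpha_k\mu(X_k)\Big)^2 .
\]
The matrix of the system~\eqref{eq:ridge} thus has a positive definite symmetric part, and is invertible. Multiply equation $l$ by $\alpha_l$ and sum. With $s:=\sum_k\alpha_k\mu(X_k)$, we get $\|\alpha\|^2\le s-s^2/2\le1/2$. The residuals $\mu(X_l)-\hat\mu(X_l)$ are the $\alpha_l$, so that
\begin{equation}\label{eq:train}
\sum_l|\hat\mu(X_l)-\mu(X_l)|\le\sqrt{K/2}.
\end{equation}

\emph{Step 2: symmetrization.} Draw $X_1',\ldots,X_K'$ independently from $\nu$, and let $Y_1,\ldots,Y_{2K}$ be the pooled list. The class
\[
\mathcal G:=\Big\{\sum_{j=1}^{2K}\beta_jA(Y_j,\cdot)-\mu\;:\;\|\beta\|\le1\Big\}
\]
contains $\hat\mu-\mu$, and is unchanged when $X_k$ and $X'_k$ are swapped. For $g\in\mathcal G$, put $Q(g):=\sum_k|g(X_k)|$ and $Q'(g):=\sum_k|g(X'_k)|$. We have
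\[
Q'=3Q+2\big[(Q'-Q)-\tfrac12(Q'+Q)\big].
\]
Evaluate this at $\hat\mu-\mu$, and bound the bracket by its supremum over $\mathcal G$. Swapping each pair at random preserves the law of the supremum and replaces $Q'-Q$ by $\sum_k\varepsilon_k(|g(X'_k)|-|g(X_k)|)$. Separate the two samples, and apply lemma~\ref{lem:standard}(i) to each. With~\eqref{eq:train}, this gives
\begin{equation}\label{eq:offset}
K\,\E\|\hat\mu-\mu\|_\nu\le3\sqrt{K/2}+4\Xi,\qquad \Xi:=\max\,\E\sup_{g\in\mathcal G}\sum_{k=1}^K\Big(\varepsilon_kg(z_k)-\frac{|g(z_k)|}2\Big),
\end{equation}
where the maximum is over fixed lists $Y_1,\ldots,Y_{2K}$ and $z_1,\ldots,z_K$. Fix such lists.

\emph{Step 3: a dyadic factorization.} Let $L:=1+\lfloor\log_2K\rfloor$. We claim that $A(Y_j,z_k)=\langle a_j,v_k\rangle$ for vectors in a Hilbert space with $\|a_j\|\le L$ and $\|v_k\|\le1$. Fix $\eta$, and arrange the indices $k$ by decreasing $P_{z_k}$. Consider the dyadic blocks of positions, of lengths $1,2,\ldots,2^{L-1}$. Each position lies in $L$ blocks, and each initial segment is a disjoint union of at most $L$ blocks. The sets $\{k:P_{z_k}>P_{Y_j}\}$ and $\{k:P_{z_k}\ge P_{Y_j}\}$ are initial segments. The indicator that $k$ belongs to either one is therefore the inner product of two zero-one vectors indexed by blocks, each of norm at most $\sqrt L$. The first vector lists the blocks of the segment, and the second lists the blocks containing $k$. Average the first vector over the two segments and multiply it by $m(Y_j,\eta)$. Regard both vectors as square integrable functions of $\eta$, and rescale them by $\sqrt L$ and $1/\sqrt L$. This proves the claim.

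\emph{Step 4: bounding $\Xi$.} Let $V$ be the operator with columns $v_k$, and let $\tau:=2\log(eK)$. Define
\[
W:=V(V^*V+\tau I)^{-1},\qquad \zeta:=V^*W\varepsilon .
\]
The operator norm of $W$ is at most $1/(2\sqrt\tau)$, because $t/(t+\tau)^2\le1/(4\tau)$ for $t\ge0$. Moreover, $V(\varepsilon-\zeta)=\tau W\varepsilon$. Every $g\in\mathcal G$ satisfies $|g|\le\sqrt{2K}+1\le3\sqrt K$. Writing $\varepsilon_k=(\varepsilon_k-\zeta_k)+\zeta_k$, we bound the supremum in~\eqref{eq:offset} by
\[
\tau\Big(\sum_{j=1}^{2K}\langle a_j,W\varepsilon\rangle^2\Big)^{1/2}-\sum_k(\varepsilon_k-\zeta_k)\mu(z_k)+3\sqrt K\sum_k\big(|\zeta_k|-\tfrac12\big)_+ .
\]
Since $\|W^*a_j\|^2\le L^2/(4\tau)$, the first term has mean at most $L\sqrt{\tau K/2}$. The second has mean zero. For the third, $\zeta_k=\langle W^*v_k,\varepsilon\rangle$ with $\|W^*v_k\|^2\le1/(4\tau)$, so Hoeffding's inequality gives
\[
\E\big(|\zeta_k|-\tfrac12\big)_+\le\int_{1/2}^\infty2e^{-2\tau t^2}dt\le\frac{e^{-\tau/2}}\tau\le\frac1{2eK}.
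\]
Hence $\Xi\le\sqrt K\,(L\sqrt{\log(eK)}+0.6)$. Substitute in~\eqref{eq:offset}. Both $L$ and $\log(eK)$ lie between $1$ and $\log_22K$, and the result follows.
\end{proof}

\subsection{Proofs for section~\ref{sec:unmatched}}

\begin{proof}[Proof of proposition~\ref{prop:trivial}]
True take-up is $1/2$ everywhere. For $a\in[0,1]$, keep the reports and use the choice function $\one\{P_x>P_{x_0}\}+a\one\{P_x=P_{x_0}\}$. It satisfies assumption~\ref{ass:ordinal}. Its take-up is $a$ at $x_0$ and $1/2$ at every other policy.
\end{proof}

\begin{proof}[Proof of lemma~\ref{lem:walk}]
Fix $\eta$. Let $s_j$ be the sum of $w_k$ over the $j$ lowest indices in the ordering $\prec$, so that $s_0=0$ and $s_K=K\bar w$. Let $H:=\max_{j<K}|s_j|$. By assumption~\ref{ass:ordinal}, each set $\{k:m(x_k,\eta)>t\}$ is an upper set for $\prec$. Integrating over $t\in[0,1]$ gives
\[
\sum_kw_km(x_k,\eta)\le\max_{0\le j\le K}(s_K-s_j)\le K\bar w_++H .
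\]
The walk has unit steps, so $|s_j|$ takes each of the values $1,\ldots,H$ at some $j<K$. Therefore
\[
\sum_l\Big(\sum_{k\prec l}w_k\Big)^{2q}=\sum_{j<K}s_j^{2q}\ge\sum_{r=1}^Hr^{2q}\ge\frac{H^{2q+1}}{2q+1}.
\]
Taking expectations over $\eta$ and using Jensen's inequality yields~\eqref{eq:certificate}.

A sum of $j$ independent signs has $2q$-th moment at most $(2q-1)!!\,j^q$, and $\sum_{j<K}j^q\le K^{q+1}/(q+1)$. Hence
\[
(2q+1)\,\E M(\varepsilon)\le\frac{(2q+1)!!}{q+1}K^{-q}\le\Big(\frac{q+1}K\Big)^q .
\]
The last step holds because $(2q+1)!!$ is a product of $q+1$ positive numbers with mean $q+1$. Finally, $\E\bar\varepsilon_+\le\frac12K^{-1/2}\le\rho_K(2q)/3$. Another application of Jensen's inequality proves the second claim.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:set}]
By lemma~\ref{lem:standard}(ii), it suffices to bound by $\rho_K(T)$ the Rademacher average of the restriction of $\mathcal M_T$ to any list $x_1,\ldots,x_K$. For finite $T$, all populations that generate the survey distributions share the same function $M$, and lemma~\ref{lem:walk} gives the bound. For $T=\infty$, they share the law of the ordering $\prec$. Then $\sup_{f\in\mathcal M_T}\sum_k\varepsilon_kf(x_k)$ is at most the mean, under this law, of the supremum of $\sum_k\varepsilon_kg_k$ over $g\in[0,1]^K$ non-decreasing along $\prec$. Lemma~\ref{lem:standard}(iii) concludes.
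\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:kernel}]
Let $r_\eta(x):=\nu\{s:P_s\le P_x\}$. Then $G(x,x')=\E\min\{r_\eta(x),r_\eta(x')\}$, which is the inner product of the features $(\eta,t)\mapsto\one\{t\le r_\eta(x)\}$, $t\in[0,1]$. So $G$ is positive semidefinite, with $G(x,x)\le1$.

Fix $\eta$. As $x$ ranges over the support of $\nu$, the intervals $(\nu\{s:P_s<P_x\},r_\eta(x)]$ partition $(0,1]$. Let $g_\eta$ equal $m(x,\eta)$ on the interval of $x$, and zero on $(-\infty,0]$. By assumption~\ref{ass:ordinal}, $g_\eta$ is well defined and non-decreasing. Let $b:=K^{-1/3}$, $\bar g_\eta(r):=b^{-1}\int_{r-b}^rg_\eta$, and $\bar\mu(x):=\E\,\bar g_\eta(r_\eta(x))$.

We have $\bar g_\eta(0)=0$, $0\le\bar g_\eta'\le1/b$ and $\int_0^1\bar g'_\eta\le1$. Thus $\bar\mu(x)$ is the inner product of the feature of $x$ with a function of squared norm at most $1/b$, and $\bar\mu$ lies in the ball of radius $K^{1/6}$. Next, $\bar g_\eta\le g_\eta$, and
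\[
\sum_x\nu(x)\bar g_\eta(r_\eta(x))\ge\int_0^1\bar g_\eta\ge\int_0^1g_\eta-\frac b2=\sum_x\nu(x)m(x,\eta)-\frac b2 .
\]
Hence $\E\|\hat\mu-\mu\|_K\le\|\bar\mu-\mu\|_\nu\le b/2$. By the Cauchy--Schwarz inequality, the ball has Rademacher average at most $K^{1/6}K^{-1/2}$. Lemma~\ref{lem:standard}(ii) gives $\E\|\hat\mu-\mu\|_\nu\le\frac52K^{-1/3}$.
\end{proof}

\begin{proof}[Proof of theorem~\ref{thm:lower}]
In all three constructions, $\bP=u$ has a density on $[0,1]^\X$. Ties then have probability zero, and only strict comparisons of distinct policies matter.

\medskip\noindent\textbf{Part (1).} Let $\mathcal E$ be the finite family of subsets of $[0,1]^{2T}$ defined by $T$ inequalities of the form $u_j<u_{j'}$ with $j\ne j'$, repetitions allowed. For $E\in\mathcal E$, $J\subseteq\{1,\ldots,2T\}$ and $\varphi\in\mathcal B$, let
\[
I(E,J,\varphi):=\int_E\prod_{j\in J}\varphi(u_j)\,du .
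\]
For $0<b\le1/2$, let $\varphi_b$ equal $-1$ on $(\frac12-b,\frac12]$, $1$ on $(\frac12,\frac12+b]$, and zero elsewhere. We use twice the following fact.

\begin{quote}
$(*)$ If a subset of $[0,1]^r$, $r\ge1$, is defined by inequalities between coordinates, then $\prod_{j\le r}\varphi(u_j)$ integrates to zero over it.
\end{quote}
Indeed, up to a null set it is a union of simplices, on each of which the order of the coordinates is fixed. By symmetry, the integral over each simplex is $(\int\varphi)^r/r!=0$.

\emph{Step 1: $I(E,J,\varphi)=0$ if $|J|>T$.} The inequalities defining $E$ form a graph with $2T$ vertices and at most $T$ edges, which has at least $T$ connected components. Fewer than $T$ vertices lie outside $J$, so some component is contained in $J$. The integral factorizes over components, and the factor of that component vanishes by~$(*)$.

\emph{Step 2: $|I(E,J,\varphi_b)|\le Tb\,(2b)^{|J|}$ if $J\ne\emptyset$.} Let $E_J\subseteq[0,1]^J$ be defined by the inequalities that have both indices in $J$. Let $p(u_J)$ be the probability of the other inequalities given $u_J$, when the coordinates outside $J$ are independent and uniform. By~$(*)$,
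\[
I(E,J,\varphi_b)=\int_{E_J}\big(p(u_J)-p(\tfrac12,\ldots,\tfrac12)\big)\prod_{j\in J}\varphi_b(u_j)\,du_J .
\]
The integrand is supported on a cube of volume $(2b)^{|J|}$. Moving $u_J$ to the center of this cube changes an inequality between $j\in J$ and $j'\notin J$ only if $u_{j'}$ lies between $u_j$ and $\frac12$, which has probability at most $b$. The difference in parentheses is thus at most $Tb$ in absolute value.

\emph{Step 3: a compensating density.} For $1\le k\le T$, let $I_k(\varphi)$ be the vector of all $I(E,J,\varphi)$ with $E\in\mathcal E$ and $|J|=k$. The span of $\{I_k(\varphi):\varphi\in\mathcal B\}$ is finite-dimensional. Fix a basis of the form $(I_k(\varphi_{kr}))_r$ with $\varphi_{kr}\in\mathcal B$. This choice depends only on $T$ and $k$. By step~2,
\[
I_k(\varphi_b)=\sum_ra_{kr}I_k(\varphi_{kr}),\qquad\sum_r|a_{kr}|\le Cb^{k+1},
\]
where $C$ depends only on $T$. Using lemma~\ref{lem:riesz} with $d=2T$, define
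\[
f_0:=1-\sum_{k\in\{2,4,\ldots,2q\}}\ \sum_ra_{kr}\,\psi_{k,\varphi_{kr}},
\]
where the sum is empty if $q=0$. Take $b=c\,n^{-q/(2q+1)}$ with $c\le1/2$. For $k\le2q$,
\[
b^{k+1}n^{k/2}=c^{k+1}n^{(k-2q)/(4q+2)}\le c .
\]
If $c$ is small enough, depending only on $T$, then $f_0\ge0$. Since $f_0$ integrates to one, it is a probability density.

\emph{Step 4: the population.} Let $f_\pm(u):=\prod_x(1\pm w_x\varphi_b(u_x))$, which are probability densities. There are three groups of agents, with shares $\frac14,\frac14,\frac12$ and report densities $f_+,f_-,f_0$. The type consists of the group and $u$. Let $m(x,\eta)=\one\{u_x>\frac12\}$ in the first group and $m\equiv\frac12$ in the others. Assumption~\ref{ass:ordinal} holds, and
\[
\mu_w(x)=\tfrac14\big(\tfrac12+bw_x\big)+\tfrac38=\tfrac12+\tfrac b4w_x .
\]

An outcome of $T$ comparisons involves a set $S$ of at most $2T$ policies. Identify $S$ with a subset of $\{1,\ldots,2T\}$, and the outcome with some $E\in\mathcal E$. Put $t_k:=\sum_{J\subseteq S,|J|=k}I(E,J,\varphi_b)\prod_{x\in J}w_x$. By step~1, the outcome has probability $\sum_{k\le T}(\pm1)^kt_k$ under $f_\pm$. By~\eqref{eq:marginal} and the definition of the $a_{kr}$, it has probability $t_0-t_2-\cdots-t_{2q}$ under $f_0$. Its probability in the whole population is therefore $t_0$. This is the volume of $E$, which does not depend on $w$.

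\medskip\noindent\textbf{Part (2).} Let $\eta=u$ be uniform. Put $s_x:=\sgn(u_x-\frac12)$, $\Sigma:=\sum_xw_xs_x$ and
\[
m(x,\eta):=\tfrac12+\tfrac14(1+\sgn\Sigma)\,s_x .
\]
Assumption~\ref{ass:ordinal} holds, because the coefficient of $s_x$ is non-negative and common to all policies. The variables $w_xs_x$ are independent uniform signs, so $\E[w_xs_x\sgn\Sigma]=\E|\Sigma|/n$ for every $x$. Hence $\mu_w(x)=\frac12+\delta w_x$ with $\delta=\E|\Sigma|/(4n)$. By H\"older's inequality, $\E|\Sigma|\ge(\E\Sigma^2)^{3/2}(\E\Sigma^4)^{-1/2}\ge\sqrt{n/3}$.

\medskip\noindent\textbf{Part (3).} Let $\eta=u$ and $D(x)=\one\{u_x>\frac12\}$. Consider an event $E$ that specifies $D(x)$ and the outcomes of $T$ comparisons. It involves a set $S$ of at most $2T+1$ policies. For $y\in S$, let $p_{E,y}(t)$ be the probability of $E$ given $u_y=t$, when $u$ is uniform.

If $y\ne x$, then $p_{E,y}$ is continuous, since moving $u_y$ from $t$ to $t'$ affects $E$ only if another coordinate in $S$ lies between them. Only finitely many such functions arise, and their list depends only on $T$. Let $\mathcal V$ be their span together with the constants. The function $\one\{t>\frac12\}$ is not almost everywhere equal to a continuous function. The residual from its $L^2$ projection on $\mathcal V$ is therefore non-zero, and it is bounded. A positive multiple $\varphi$ of this residual belongs to $\mathcal B$, is orthogonal to $\mathcal V$, and has $\int_{1/2}^1\varphi>0$.

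Apply lemma~\ref{lem:riesz} with $d=2T+1$, and give $u$ the density $1+\psi_{1,\varphi}/(C_d\sqrt n)$. By~\eqref{eq:marginal}, the probability of $E$ is its volume plus
\[
\frac1{C_d\sqrt n}\sum_{y\in S}w_y\int_0^1\varphi\,p_{E,y}=\frac{w_x}{C_d\sqrt n}\int_0^1\varphi\,p_{E,x}.
\]
This depends on $w$ only through $w_x$. Likewise, $\mu_w(x)=\frac12+w_x(C_d\sqrt n)^{-1}\int_{1/2}^1\varphi$.
\end{proof}

\begin{proof}[Proof of proposition~\ref{prop:targeting}]
We use the following consequence of the entropy bounds in \citet[Corollary~2.2.8 and Theorem~2.6.4]{vdvw1996}. If a class $\mathcal C$ of zero-one functions has Vapnik--Chervonenkis dimension at most $v$, then for all points $x_k$ and reals $a_k$,
\[
\E\sup_{g\in\mathcal C}\sum_k\varepsilon_ka_kg(x_k)\le C_0\Big(v\sum_ka_k^2\Big)^{1/2},
\]
with $C_0$ universal. The supremum is unchanged on passing to the convex hull.

An admissible choice function $m'$ yields market take-up $\pi'(x,z):=\E[h_z(\bP)m'(x,\bP)]$ and overall take-up $f(x)=\sum_z\lambda(z)\pi'(x,z)$. Let $\pi$ be the true market take-up. The condition on $\gamma$ gives $\kappa\|f-\mu\|_\nu\le\|\pi'-\pi\|_\gamma$. If $m'$ fits the data, then $\pi'=\pi$ at each $(X_k,Z_k)$. Apply lemma~\ref{lem:standard}(ii) to the class of all $\pi'$, and move the supremum inside the expectation over $\bP$. With $\bP$ independent of the pairs $(X_k,Z_k)$,
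\[
\kappa\,\E\sup_{f\in\mathcal I}\|f-\mu\|_\nu\le\frac2K\,\E\sup_{g\in\mathcal C(\bP)}\sum_k\varepsilon_kh_{Z_k}(\bP)g(X_k)\le\frac{2C_0}K\,\E\Big(v\sum_kh_{Z_k}(\bP)^2\Big)^{1/2}.
\]
By Jensen's inequality, this is at most $2C_0\sqrt{v\chi/K}$.
\end{proof}

\subsection{Proof of theorem~\ref{thm:main}}

The upper bounds follow from theorem~\ref{thm:set}, applied to any element of $\mathcal I_T$, from theorem~\ref{thm:one} and from proposition~\ref{prop:bracket}. The first one is trivial when $T=1$.

For the first three lower bounds, take $n=2K$, $\nu$ uniform, and the corresponding family in theorem~\ref{thm:lower}. Draw $w$ uniformly. The data depend on $w$ only through $w_{X_1},\ldots,w_{X_K}$. With probability at least $1/2$, $X_0$ differs from all implemented policies. On that event, $w_{X_0}$ is a uniform sign given $X_0$ and the data, so any forecast has conditional mean absolute error at least $\delta$. The minimax error is thus at least $\delta/2$. In case~(2), $\delta/2\ge1/(8\sqrt{6K})\ge1/(20\sqrt K)$.

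For the last lower bound, let $\X=\{x,x'\}$ and $\nu(x)=1/(K+1)$. All agents have the same reports, with $P_x<P_{x'}$, and all accept $x'$. Either all of them accept $x$, or none does. The two populations give the same data unless $x$ has been implemented. The minimax error is therefore at least $\frac12\nu(x)(1-\nu(x))^K\ge1/(2e(K+1))$. \qed

\subsection{Proofs for section~\ref{sec:inference}}

\begin{proof}[Proof of theorem~\ref{thm:sequential}]
\emph{Step 1: a deterministic bound.} This step is the argument of \citet{cesabianchi1997}, written for outcomes in $[0,1]$. The set $F$ is non-empty, since it contains zero. Fix $y_1,\ldots,y_{k-1}$, and regard $\Phi_k$ as a function of its last argument. It is $1$-Lipschitz, and $\Phi_{k-1}=\frac12(\Phi_k(0)+\Phi_k(1))$. Hence $\hat y_k\in[0,1]$, and
\[
\hat y_k=\tfrac12+\Phi_k(0)-\Phi_{k-1}=\tfrac12-\Phi_k(1)+\Phi_{k-1}.
\]
The inequalities $\Phi_k(0)\le\Phi_k(y_k)+y_k$ and $\Phi_k(1)\le\Phi_k(y_k)+1-y_k$ then give
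\[
|\hat y_k-y_k|\le\tfrac12+\Phi_k(y_k)-\Phi_{k-1}.
\]
With $\varepsilon_l=2B_l-1$, we have $|f_l-B_l|=\frac12-\varepsilon_l(f_l-\frac12)$, so $\Phi_0=K/2-K\Rad(F)$. Summing over $k$ and using the triangle inequality twice,
\[
\frac1K\sum_k|\hat y_k-\mu(x_k)|\le\Rad(F)+\inf_{f\in F}\frac1K\sum_k|f_k-\mu(x_k)|+\frac2K\sum_k|y_k-\mu(x_k)| .
\]
Fix $m^\circ$ as in the definition of $\Delta$, and let $f^\circ_k:=\E\,m^\circ(x_k,\eta)$. We take the infimum over $m^\circ$ at the end.

\emph{Step 2: complete rankings.} The Rademacher average of $F$ is the mean of those of the $N$ individual sets. It is at most $K^{-1/2}$, by lemma~\ref{lem:standard}(iii). The set $F$ contains the vector with coordinates $N^{-1}\sum_im^\circ(x_k,\eta_i)$, and each of these has expected distance at most $\frac12N^{-1/2}$ from $f_k^\circ$. This gives the first bound.

\emph{Step 3: short questionnaires.} Each $\hat M(w)$ is a mean of $N$ independent variables in $[-1,1]$. By Hoeffding's inequality and a union bound, $\max_w|\hat M(w)-M(w)|\le2\sqrt{K/N}$ outside an event of probability at most $2^{K+1}e^{-2K}\le2e^{-K}$. When this inequality holds, lemma~\ref{lem:walk} shows that $f^\circ\in F$ and that
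\[
\Rad(F)\le\rho_K(2q)+\big(4(2q+1)\sqrt{K/N}\,\big)^{1/(2q+1)}\le\rho_K(2q)+3(K/N)^{1/(4q+2)} .
\]
Otherwise, the average error is at most one. This gives the second bound.

\emph{Step 4: optimality.} Use parts~(1) and~(2) of theorem~\ref{thm:lower} with $n=K$, let the list enumerate $\X$, and draw $w$ uniformly. The sign $w_{x_k}$ is independent of the survey and of earlier take-up, so every forecast has mean absolute error at least $\delta$.
\end{proof}

\end{document}
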